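\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}

\begin{document}

\title{A coarse case for a closed universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burwig and Easson showed that a non-static flat or open Friedmann--Robertson--Walker (FRW) universe cannot be null complete and obey the averaged null energy condition (ANEC). We prove a no-go theorem of this kind without symmetry. The metric need only lie within a constant factor $C$ of an FRW metric, where $C$ is arbitrary and no derivative is controlled. Our energy hypothesis follows from the null energy condition (NEC), and in FRW it follows from the ordinary ANEC. Completeness then excludes open models for every $C$. For flat models it makes conformal time infinite in both directions and bounds the expansion by an explicit inequality. Under the NEC the scale factor must grow more slowly than $t^{1/3}$, so no bounded inhomogeneity can rescue a flat universe with a constant late-time equation of state $-1\le p/\rho\le1$. A version of the inequality holds on a single finite patch, and its failure forces space to be a quotient of $S^3$. An example shows that the scale factor need not be bounded once $C>1$.
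\end{abstract}

\maketitle

\section{Introduction}

Penrose's theorem derives null incompleteness from the NEC, a noncompact Cauchy surface and a trapped surface~\cite{Penrose,HE}. The Borde--Guth--Vilenkin theorem needs no energy condition, but requires a congruence that expands on average along a geodesic~\cite{BGV}. Both hypotheses involve derivatives of the metric. In a lumpy universe the metric can stay near an FRW metric while its derivatives do not~\cite{GW}.

The ANEC asks that
\begin{equation}
\int_{-\infty}^{+\infty}T_{\mu\nu}k^\mu k^\nu\,d\lambda\ge0
\end{equation}
on complete null geodesics. Burwig and Easson proved that it fails in every null complete, non-static FRW spacetime with $k=0$ or $k=-1$~\cite{BE1}, and later removed their curvature bound~\cite{BE2}. Zhang and Zhou extended the result to Bianchi~I models~\cite{ZZ}. Garcia-Saenz, Hua and Sherif treated those models under the NEC and raised the inhomogeneous problem~\cite{GHS}. All of these arguments rest on exact homogeneity.

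The closest results without symmetry use other inputs. Andersson and Galloway assume a smooth de~Sitter-like conformal boundary~\cite{AG}. Galloway and Ling, and the refinement in Ref.~\cite{LRSS}, assume a compact Cauchy surface with a pointwise sign condition on its extrinsic curvature~\cite{GL}. The averaged~\cite{Tipler,Roman,FG,FK} and low-regularity~\cite{CMM} versions of Penrose's theorem keep a trapping hypothesis. Cavalletti and Mondino use asymptotic expansion together with the strong energy condition~\cite{CM}.

This leaves the question whether large inhomogeneities can make a flat or open universe nonsingular. We show that
\emph{under the NEC, or a suitable form of the ANEC, no null complete metric lies within a bounded factor of an open FRW metric, or of a flat one that expands at least as fast as $t^{1/3}$.}

The proof compares two properties of a light front arriving from the remote past. Its physical area cannot grow, which is the mechanism of the area theorem and of the null splitting theorem~\cite{HE,CDGH,Gal}. It also crosses each comoving worldline at most once, which limits how much it can wrinkle to compensate for the expansion. We set $8\pi G=1$, so that $T_{\mu\nu}k^\mu k^\nu=R_{\mu\nu}k^\mu k^\nu$ for null $k$. Spacetimes are smooth, connected and four-dimensional.

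\section{Main Theorem}

Our reference metric is
\begin{equation}
ds^2=a(\eta)^2\,(-d\eta^2+d\Sigma_k^2),\qquad k\in\{0,-1\},
\end{equation}
with $\Sigma_0=\mathbb R^3$, $\Sigma_{-1}=\mathbb H^3$ and $a$ smooth and positive. Quantities measured with $d\Sigma_k^2$ are called comoving, and $|Z|$ denotes comoving area (two-dimensional Hausdorff measure).

A metric $g$ has \emph{distortion at most} $C\ge1$ on a coordinate region if every tangent vector $X=(\tau,\xi)$ there satisfies
\begin{equation}\label{dist}
-C\tau^2+\frac{|\xi|^2}{C}\le\frac{g(X,X)}{a^2}\le-\frac{\tau^2}{C}+C|\xi|^2 .
\end{equation}
The case $C=1$ is exact FRW. We use only two consequences of Eq.~\eqref{dist}.
\begin{itemize}
\item[(D1)] Causal curves have comoving speed at most $C$. Curves of speed at most $1/C$ are causal, and slower ones are timelike.
\item[(D2)] On a slice of constant $\eta$, physical area lies between $C^{-1}a^2$ and $Ca^2$ times comoving area.
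\end{itemize}

Let $v$ be a future null vector normalized by $d\eta(v)=1$. Let $\gamma_v(\lambda)$ be its geodesic, and put $T=T_{\mu\nu}\dot\gamma_v^\mu\dot\gamma_v^\nu$. Define
\begin{equation}
I_-(v)=\liminf_{\ell\to\infty}\int_{-\ell}^0\!T\,d\lambda,\quad
I_+(v)=\liminf_{\ell\to\infty}\int_0^{\ell}\!T\,d\lambda .
\end{equation}
We write $I_{\rm ANEC}$ for the lower limit of the two-sided integral with independent endpoints. Call $v$ a past (future) \emph{ray} if the past (future) half of $\gamma_v$ is achronal. For a continuous function $f(\eta)$, consider the conditions
\begin{align}
I_-(v)&\ge-f(\eta)\quad\text{for all past rays},\tag{E$_-$}\\
I_+(v)&\ge f(\eta)\quad\ \ \text{for all future rays}.\tag{E$_+$}
\end{align}
The \emph{balanced ANEC} holds if some $f$ satisfies both. These conditions arise in three ways.
\begin{itemize}
\item[(a)] The NEC implies both with $f=0$. So does the half-line averaged condition of Refs.~\cite{Tipler,Roman}, imposed on rays.
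\item[(b)] In exact FRW the ordinary ANEC implies the balanced one. There $I_\pm$ depend only on $\eta$, are continuous if finite, and cannot equal $-\infty$. Take $f=I_+$ or $f=-I_-$ if one of these is finite, and $f=0$ otherwise.
\item[(c)] In any null complete spacetime the ordinary ANEC implies (E$_-$), provided the energy ahead obeys $I_+\le f$.
\end{itemize}

Define the weight
\begin{equation}
w(\eta)=a(\eta)^{-2}\exp\int^\eta f\,d\eta',
\end{equation}
and let $\langle w\rangle_A$ be its mean over an interval $A$. For $0<\epsilon\le1$ and an integer $N\ge1$, put
\begin{align}
\kappa&=C+\epsilon+N(C-C^{-1}),\nonumber\\
Q&=24\,C^6(1+\epsilon^{-2})^2,\nonumber\\
K(C,\epsilon,N)&=C^3\kappa\,(1+\epsilon\kappa)^2\,Q^{1/N}.
\end{align}
Let $K(C)$ be the infimum over $\epsilon$ and $N$. Taking $N$ large and $\epsilon$ small shows that $K(1)=1$ and that $K(C)\to1$ as $C\to1$.

\medskip
\noindent\textbf{Theorem 1 (Flat/Open, no symmetry).}
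Let $g$ have distortion at most $C$ on $M=(\eta_-,\eta_+)\times\Sigma_k$, with $k=0$ or $k=-1$. If $g$ is null complete and obeys the balanced ANEC, then $k=0$, $\eta_\pm=\pm\infty$, and
\begin{equation}\label{A1}
\langle w\rangle_A\le K(C)\,\min_A w
\end{equation}
for every compact interval $A$.

\medskip
Equation~\eqref{A1} is the $A_1$ condition of Muckenhoupt~\cite{Muck}. It comes from a local result, in which the geometry outside one patch is unrestricted.

\medskip
\noindent\textbf{Theorem 2 (Finite patch).}
Let $(M,g)$ be globally hyperbolic and past null complete, with noncompact Cauchy surfaces. Suppose that a chart contains the cylinder $U=[\eta_1,\eta_2]\times\bar B$, where $\bar B\subset\mathbb R^3$ is a closed ball of radius $(\epsilon^{-1}+\kappa)L$ and $L=\eta_2-\eta_1$. If on $U$ the metric has distortion at most $C$ with $k=0$, and (E$_-$) holds there, then
\begin{equation}\label{patch}
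\langle w\rangle_{[\eta_1,\eta_2]}\le K(C,\epsilon,N)\,w(\eta_2).
\end{equation}

\medskip
We use the following standard facts about globally hyperbolic spacetimes~\cite{HE}. The set $J^+(q)$ is closed, and its boundary, the \emph{front} of $q$, is achronal. Every point of the front other than $q$ is the end of a null geodesic from $q$ lying in the front, called a \emph{generator}. No interior point of a generator is conjugate to $q$, and distinct generators share no interior point.

If the Cauchy surfaces are noncompact, then for compact $S$ the boundary $\partial J^-(S)$ is noncompact, by Penrose's argument~\cite{Penrose}. A limit of its generators gives a past-inextendible achronal null geodesic in $\partial J^-(S)$ that ends on $S$.

In the two claims below, $M$ is globally hyperbolic and past null complete. We fix a compact set $\mathcal K=[\eta_1,\eta_2]\times(\text{ball})$ on which Eq.~\eqref{dist} and (E$_-$) hold, and we write
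\[
F_q=\{x:(\eta_2,x)\in J^+(q)\}.
\]

\medskip
\noindent\emph{Claim 1 (distant fronts).}
For each $\delta>0$ there is a compact set $\mathcal C\supset\mathcal K$ with the following property. If $q\notin\mathcal C$, the expansion of the front of $q$ obeys $\theta\le f+\delta$ at every interior point of a generator in $\mathcal K$. Here $\theta$ refers to the normalized tangent.

\emph{Proof--}We use the test-function method of Ref.~\cite{FK}. Suppose the claim fails for points $q_j$ leaving every compact set, with normalized tangents $v_j$ and expansions $\theta_j$. By (D1) we may assume $v_j\to v$. Write $q_j=\gamma_{v_j}(-\ell_j)$. Since $\gamma_v$ is past complete, $\ell_j\to\infty$. Since the chronological relation is open, $v$ is a past ray.

Put $Y(\lambda)=\int_\lambda^0T$ along $\gamma_v$. By (E$_-$) there is $s_0$ such that $Y(\lambda)\ge-f-\delta/3$ for $\lambda\le-s_0$, with $f$ evaluated at $v$. Let $s_1=s_0+6/\delta$. Let $u$ rise linearly from $0$ at $-s_1$ to $1$ at $-s_0$, and equal $1$ on $[-s_0,0]$.

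The Raychaudhuri inequality $\theta'\le-\theta^2/2-T$ gives $(u^2\theta)'\le2u'^2-u^2T$. Integrate this along $\gamma_{v_j}$ over $[-s_1,0]$, let $j\to\infty$, and integrate by parts:
\[
\limsup_j\theta_j\le\frac{\delta}{3}-\int_{-s_1}^{-s_0}(u^2)'\,Y\,d\lambda\le f+\frac{2\delta}{3}.
\]
This contradicts the choice of $\theta_j$, because $f$ is continuous. \hfill$\square$

\medskip
\noindent\emph{Claim 2 (swept volume).}
Let $q\notin\mathcal C$ and let $Z\subset\partial F_q$ be compact. Suppose that all generators ending on $\{\eta_2\}\times Z$ stay in $\mathcal K$ when followed back to time $\eta_1$. For an interval $A\subset[\eta_1,\eta_2]$, let $V(A)$ be the comoving volume of the set of positions they occupy during $A$. Then
\begin{equation}\label{sweep}
|Z|\int_A w\,d\eta\le C^3e^{\delta(\eta_2-\eta_1)}\,w(\eta_2)\,V(A).
\end{equation}

\emph{Proof--}The null vectors $X$ at $q$ for which $\exp X$ lies on the slice $\eta=\eta_2$ form a surface, since null geodesics cross the slice transversally. Let $\mathcal V$ be the subset with $\exp X\in\{\eta_2\}\times Z$. Its elements are generators, and their endpoints cover $Z$.

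Let $\Psi(X,\eta)$ be the position of such a generator at time $\eta$. This map is smooth near $\mathcal V\times[\eta_1,\eta_2]$. Let $j$ and $J$ be the comoving and physical area Jacobians of $\Psi(\cdot,\eta)$. The area formula gives $|Z|\le\int_{\mathcal V}j(X,\eta_2)\,dX$.

For $\eta<\eta_2$ we have $\partial_\eta\ln J=\theta\le f+\delta$. Integrating, and using (D2) at both ends,
\begin{equation}\label{jac}
j(X,\eta)\ge C^{-2}e^{-\delta(\eta_2-\eta_1)}\frac{w(\eta)}{w(\eta_2)}\,j(X,\eta_2).
\end{equation}

Let $n$ be the comoving unit normal to the section of the front at time $\eta$, and put $s=n\cdot\partial_\eta\Psi$. The vector $(1,sn)$ is tangent to a null hypersurface, so it is not timelike. By (D1), $|s|\ge1/C$. The volume Jacobian of $\Psi$ is therefore $|s|\,j\ge j/C$.

Finally, $\Psi$ is injective on $\mathcal V\times[\eta_1,\eta_2)$. Each line of constant $x$ is timelike and so meets the front at most once, and distinct generators share no interior point. Hence $V(A)\ge C^{-1}\int_A\int_{\mathcal V}j$, and Eq.~\eqref{jac} gives the claim. \hfill$\square$

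\medskip
\emph{Proof of Theorem 2--}Take $\mathcal K=U$, and use polar coordinates about the center of $\bar B$. Put $R=L/\epsilon$, so that $\bar B$ has radius $R+\kappa L$. Let $S$ be the closed ball $r\le R$ at time $\eta_2$. Choose a past-inextendible null geodesic $\gamma\subset\partial J^-(S)$ ending on $S$. Take $q$ on $\gamma$ so early that $q\notin\mathcal C$ and $\gamma$ has not yet entered $U$.

The set $F_q$ has no point with $r<R$. Otherwise we could follow a causal curve from $q$ almost to that point and finish along a line of constant $x$. This would put $q$ in $I^-(S)$, contrary to $q\in\partial J^-(S)$.

Put $h_i=\epsilon L+i(C-C^{-1})L$ for $0\le i\le N$. Let $P_i\subset S^2$ be the set of directions in which $F_q$ has a point with $r\le R+h_i$, and let $|P_i|$ be its solid angle. Let $Z_i$ be the part of $\partial F_q$ with $r\le R+h_i$. Each radial line in $P_i$ meets $Z_i$, and radial projection onto $r=R$ does not increase area. Thus
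\begin{equation}\label{area}
|Z_i|\ge R^2|P_i|.
\end{equation}

For $i<N$, consider a generator ending on $Z_i$. At time $\eta_2-s$, with $0\le s\le L$, its radius obeys $r\le R+h_i+Cs\le R+\kappa L$, so it stays in $U$. Radially inward motion from this event at any speed up to $1/C$ is causal and ends in $F_q$. It follows that $r-s/C\ge R$, and that $F_q$ contains the point with the same direction and radius
\[
r-s/C\le R+h_{i+1}.
\]
The direction therefore lies in $P_{i+1}$, and
\begin{equation}\label{vol}
V([\eta_1,\eta_2])\le|P_{i+1}|\,(R+\kappa L)^2\,\kappa L .
\end{equation}
Equations~\eqref{sweep}, \eqref{area} and \eqref{vol} give
\begin{equation}\label{ratio}
|P_i|\,\langle w\rangle\le C^3e^{\delta L}\kappa(1+\epsilon\kappa)^2\,|P_{i+1}|\,w(\eta_2).
\end{equation}

It remains to bound one of the ratios $|P_{i+1}|/|P_i|$. Put $s=h_0/(2C)$. At time $\eta_2-s$ the curve $\gamma$ has radius at most $R+Cs$, and $F_q$ contains the ball of radius $s/C$ about its position. That ball lies in the shell $R\le r\le R+h_0$. Comparing volumes,
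\[
\frac{4\pi}{3}\Big(\frac{h_0}{2C^2}\Big)^3\le|P_0|\,(R+h_0)^2h_0 ,
\]
that is, $|P_0|\ge4\pi/Q$. Since $|P_N|\le4\pi$, some $i<N$ has $|P_{i+1}|\le Q^{1/N}|P_i|$. Insert this in Eq.~\eqref{ratio}. The resulting bound does not involve $q$, so we may let $\delta\to0$. \hfill$\square$

\medskip
\emph{Proof of Theorem 1--}By (D1) the slices of constant $\eta$ are noncompact Cauchy surfaces. Time reversal, with $f\to-f$, preserves the hypotheses and the weight $w$.

\emph{Step 1: conformal time is infinite.} Suppose $\eta_-$ is finite. A small ball of $\Sigma_k$ has coordinates in which $g$ has distortion at most $2C$ relative to the flat model. Fix $\eta_*$ close to $\eta_-$ and apply the time reverse of Theorem~2 to $[\eta,\eta_*]$. It shows that $w(\eta)\ge c>0$ as $\eta\to\eta_-$.

Now fix $\eta_2$ and $x_0$. For small $s>0$ put $\eta_1=\eta_-+s$ and $A=[\eta_1,\eta_1+s]$. Let $q=(\eta_q,x_0)$ with $\eta_q\to\eta_-$. The generators stay within $C(\eta_2-\eta_-)$ of $x_0$ up to time $\eta_2$, so Claim~2 applies to $Z=\partial F_q$.

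The compact set $F_q$ contains a fixed ball about $x_0$, so $|Z|$ has a fixed positive lower bound. During $A$ the generators lie within $2Cs$ of $x_0$. Equation~\eqref{sweep} with $\delta=1$ then gives $cs=O(s^3)$, which is false for small $s$. Hence $\eta_-=-\infty$, and by time reversal $\eta_+=+\infty$.

\emph{Step 2: the flat case.} Split $A$ at a point where $w$ is smallest. Apply Theorem~2 to the earlier part and its time reverse to the later part. Taking the infimum over $\epsilon$ and $N$ gives Eq.~\eqref{A1}.

\emph{Step 3: the open case is impossible.} Let $k=-1$. By (D1), any two points of a front satisfy
\begin{equation}\label{achr}
d(x,x')\ge|\eta-\eta'|/C .
\end{equation}
The track of each generator in $\mathbb H^3$, parametrized by $\eta$, is thus $C$-bi-Lipschitz. By the Morse lemma~\cite[Thm.~III.H.1.7]{BH}, such a curve lies within Hausdorff distance $D$ of the geodesic segment with the same endpoints, where $D$ depends only on $C$.

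Fix $\eta_1$ and $\eta_2=\eta_1+\ell$ with $\ell\ge C$. Choose a past-inextendible achronal null geodesic $\gamma$ ending at time $\eta_2$, and let $y$ be its position at time $\eta_1$. Take $q=(\eta_q,o)$ on $\gamma$ with $\eta_q\to-\infty$. Then $(\eta_1,y)$ lies on the front of $q$, and eventually $r_0=d(o,y)\ge1$.

Let $\Omega$ be the part of the sphere of radius $r_0$ about $o$ that lies within distance $1$ of $y$. Its area is at least a universal constant $c_0>0$. The compact set $F_q$ contains the ball of radius $\ell/C$ about $y$. So every radial geodesic from $o$ through $\Omega$ meets $\partial F_q$ at some radius $r\ge r_1=r_0+\ell/C-1$. Let $Z$ be the set of all such intersection points. Radial projection onto $r=r_1$ gives
\[
|Z|\ge c_0\,\frac{\sinh^2r_1}{\sinh^2r_0}\ge c_0\,e^{2\ell/C-2}.
\]

For $z\in Z$ the segment from $o$ to $z$ crosses $\Omega$. Any generator ending at $z$ therefore passes within $D+1$ of $y$ at some time $\eta'$. By Eq.~\eqref{achr}, $|\eta'-\eta_1|\le C(D+1)$. At time $\eta$ its distance from $y$ is then at most
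\[
(1+C^2)(D+1)+C|\eta-\eta_1| .
\]
During $[\eta_1,\eta_2]$ these generators thus stay in a compact set independent of $q$. During $[\eta_1,\eta_1+1]$ they sweep a volume bounded in terms of $C$ alone. Claim~2 with $\delta=1/\ell$ yields
\begin{equation}
\int_{\eta_1}^{\eta_1+1}w\,d\eta\le K'e^{-2\ell/C}\,w(\eta_1+\ell),
\end{equation}
where $K'$ depends only on $C$.

Put $W(\eta)=\int_\eta^{\eta+1}w$. Setting $\eta_1=0$ and integrating over $\ell\in[\ell_0,\ell_0+1]$ gives $W(0)\le K'e^{-2\ell_0/C}W(\ell_0)$. Time reversal gives $W(\ell_0)\le K'e^{-2\ell_0/C}W(0)$. For large $\ell_0$ the two are incompatible. \hfill$\square$

\medskip
\noindent\textbf{Corollary 1 (Growth law).}
Let $M$ be globally hyperbolic and past null complete, with noncompact Cauchy surfaces. Suppose it contains a region $[\eta_0,\eta_+)\times\mathbb R^3$ of distortion at most $C$ on which (E$_-$) holds. Put $K=K(C)$ and $\tau=\eta-\eta_0$. Then, for some $c>0$,
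\begin{equation}\label{lower}
w\ge c\,\tau^{1/K-1}\qquad\text{as }\eta\to\eta_+ .
\end{equation}
If $f=0$, and in particular under the NEC, then in cosmic time $t=\int_{\eta_0}^\eta a\,d\eta'$,
\begin{equation}\label{third}
a=O(t^\alpha),\qquad\alpha=\frac{K-1}{3K-1}<\frac13 .
\end{equation}

\emph{Proof--}Put $y(\tau)=\int_{\eta_0}^{\eta}w$. Theorem~2 gives $y\le K\tau y'$, so $y\,\tau^{-1/K}$ is nondecreasing. Equation~\eqref{lower} follows from $w\ge y/(K\tau)$.

For $f=0$ it reads $a=O(\tau^\beta)$, with $\beta=(K-1)/(2K)$. Jensen's inequality gives $Ka^{-2}\ge\langle a^{-2}\rangle\ge(\tau/t)^2$, so $a\le\sqrt K\,t/\tau$. Combining the two bounds gives $a^{1+\beta}=O(t^\beta)$. \hfill$\square$

\medskip
\noindent\textbf{Corollary 2 (FRW future, arbitrary past).}
Let $M$ be null complete, and exactly flat FRW with slices $\mathbb R^3$ to the future of a Cauchy surface $t=t_0$. Normalize null geodesics there by $dt/d\lambda=1/a$, and let $H$ be the Hubble parameter. Then
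\begin{equation}\label{exact}
\inf I_{\rm ANEC}\le-2\int_{t>t_0}\frac{H^2}{a}\,dt .
\end{equation}

\emph{Proof--}With $b=H/a$ we have $T=-2(db/d\lambda+b^2)$. Lemma~6 of Ref.~\cite{BE2} states that every $C^1$ function $b$ on a half-line satisfies $\limsup_{\ell\to\infty}\big(b(\ell)+\int^\ell b^2\big)\ge\int^\infty b^2$. Hence $I_+\le2b-2\int_\lambda^\infty b^2$.

If $I_+=-\infty$ we are done. Otherwise suppose $I_{\rm ANEC}\ge-\mu$ on all null geodesics. After converting the normalization, (E$_-$) holds with $f=a^2(I_++\mu)$. Theorem~2 with $K(1)=1$ forces $dw/d\eta\ge0$, which means $f\ge2a^2b$. Thus $\mu\ge2\int_\lambda^\infty b^2$ at every time after $t_0$. \hfill$\square$

\medskip
For smooth $a$, the theorem of Ref.~\cite{BE1} is the case $C=1$ of these results. Its open part follows from (b) and Theorem~1, and its flat part from Eq.~\eqref{exact}.

\medskip
\noindent\textbf{Closed Case.}
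Let $M$ be globally hyperbolic and past null complete, with no assumption on its topology. Suppose it contains a patch $U$ as in Theorem~2 on which $I_-\ge-f$ for all normalized null vectors, and that Eq.~\eqref{patch} fails. Then \emph{the Cauchy surfaces of $M$ are diffeomorphic to a quotient of $S^3$.}

To see this, pass to the universal cover, as in Refs.~\cite{AG,GL}. The patch and the hypotheses lift, so Theorem~2 forces the covering Cauchy surface to be compact. Being simply connected, it is $S^3$ by Perelman's theorem~\cite{MT}. Global de~Sitter space, which contains such patches with $C=1$ and $f=0$, shows that this case occurs.

\section{Illustrative examples}

\subsection{Inhomogeneous bounces}

The flat bounce $a=h^{-1}\cosh(ht)$ has finite conformal lifetime. By Theorem~1, no null complete metric within any bounded factor of it obeys the balanced ANEC.

A flat universe with constant $p/\rho\in(-1,1]$ at late times has $a\propto t^{2/[3(1+p/\rho)]}$, with exponent at least $1/3$. For $p/\rho=-1$ the growth is exponential. Each of these contradicts Eq.~\eqref{third}. Under the NEC, a globally hyperbolic spacetime with noncompact slices and such a future is past incomplete, whatever its earlier history and however large $C$ is.

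\subsection{Dust and the ordinary ANEC}

In a flat dust universe $a\propto\eta^2$, and direct integration gives $I_+=12/(5\eta)$ when $d\eta(v)=1$. Consider a null complete spacetime with noncompact Cauchy surfaces whose future has finite distortion relative to this model. Suppose that $I_+\le3/\eta$ there, which is $5/4$ of the FRW value.

If the ordinary ANEC held, (c) would give (E$_-$) with $f=3/\eta$. Then $w\propto1/\eta$, contradicting Eq.~\eqref{lower}. So the ordinary ANEC fails on some complete null geodesic.

\subsection{Minkowski space with unbounded scale factor}

One might expect Theorem~1 to force $a$ to be bounded when $f=0$. It cannot: \emph{for every $C>1$, Minkowski space has distortion at most $C$ relative to a flat FRW model with $a\to\infty$ as $|t|\to\infty$.} We corrugate the time slices, following the idea of Nash~\cite{Nash}. Write $g_M$ for the Minkowski metric.

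Let $\chi\not\equiv0$ be smooth, odd, of period $1$ and zero near $0$. For small $\nu>0$ put $\vartheta=\nu\chi$ and $\Gamma=\int_0^1\cosh\vartheta>1$. In the $(t,x)$ plane the map
\[
\psi_0=\int_0^x(\sinh\vartheta,\cosh\vartheta)\,dx'+t\,(\cosh\vartheta,\sinh\vartheta)
\]
pulls $g_M$ back to $-dt^2+(1+t\vartheta')^2dx^2$. It differs from $(t,\Gamma x)$ by a map that is periodic in $x$ and is $O(\nu)$ in $C^1$ for $|t|\le1$.

A cutoff in $t$ gives a map $\psi$ equal to $\psi_0$ for $|t|\le1/2$ and to $(t,\Gamma x)$ for $|t|\ge1$, with derivative $1+O(\nu)$. It is a diffeomorphism, preserves the slab $|t|\le1$, and is the identity near the origin.

Put $\Lambda_0=1$ and $\Lambda_j=8^j\Lambda_{j-1}$. Let $\Phi_j(p)=\Lambda_j\psi(p/\Lambda_j)$ act on $(t,x^i)$, where $i\equiv j$ modulo $3$. Each $\Phi_j$ is $2$-Lipschitz and fixes pointwise a ball about the origin of radius proportional to $\Lambda_j$. The compositions $\Phi_J\circ\dots\circ\Phi_1$ therefore stabilize on compact sets, and each point is fixed by all late $\Phi_j$. Their limit $\Phi$ is a diffeomorphism of $\mathbb R^4$.

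For fixed $J$ put $g_{J+1}=g_M$ and $g_j=\Phi_j^*g_{j+1}$. Let $e_j$ be the supremum of $|g_j-g_M|$ on $|t|\le\Lambda_{j-1}$. Then
\[
e_j\le O(\nu)\,8^{-j}+4e_{j+1},
\]
so $e_j=O(\nu)$ uniformly in $j$ and $J$. Hence $g_j=g_M+O(\nu)$ on all of $|t|\le\Lambda_j$.

On $\Lambda_{j-1}\le|t|\le\Lambda_j$, the map $\Phi_{j-1}\circ\dots\circ\Phi_1$ only multiplies each $x^i$ by $\Gamma^{n_i}$, with $|n_i-j/3|\le1$. So $\Phi^*g_M$ agrees with $-dt^2+a^2d\mathbf x^2$ up to a relative error $O(\nu)$, for a smooth $a$ with $a=\Gamma^{j/3}[1+O(\nu)]$ in this range. This gives $C=1+O(\nu)$ and $a\to\infty$.

\section{Observational Implications}

Theorem~2 requires no extrapolation of homogeneity beyond one finite region. For a radiation era, $a\propto\eta$, and with $f=0$,
\begin{equation}
\frac{\langle w\rangle_{[\eta_1,\eta_2]}}{w(\eta_2)}=\frac{a(\eta_2)}{a(\eta_1)} .
\end{equation}
Allow the metric to be wrong by a factor of two, $C=2$. The choice $\epsilon=1/4$, $N=5$ gives $K<1.3\times10^4$, for a patch of comoving radius below $14L$. The standard expansion between nucleosynthesis and matter--radiation equality is of order $10^5$, and the corresponding patch is smaller than the observable universe.

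If Eq.~\eqref{dist} holds with $C=2$ on such a patch, then a globally hyperbolic, past null complete universe obeying the NEC is spatially a quotient of $S^3$. No bound on the density contrast enters. Equation~\eqref{dist} is pointwise, however, so it remains an assumption about the smallest scales. The energy condition also concerns the unobserved past of the patch.

\section{Conclusions}

The obstruction found by Burwig and Easson does not depend on exact homogeneity. Under the balanced ANEC, open models admit no null complete deformation of bounded distortion, and flat models admit one only if Eq.~\eqref{A1} holds. Under the NEC this confines the expansion to rates below that of stiff matter. A single patch that expands sufficiently leaves spherical topology as the only way for a globally hyperbolic universe to be past null complete.

Two questions remain. Away from exact FRW we have used either the balanced ANEC or the ordinary ANEC with a bound on the energy ahead, and we make no claim under the ordinary ANEC alone. We also do not know whether the exponent $1/3$ is optimal as $C\to\infty$, since our Minkowski example grows more slowly than any power of $t$.

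\begin{thebibliography}{99}
\bibitem{Penrose} R.~Penrose, Phys.\ Rev.\ Lett.\ \textbf{14}, 57 (1965).
\bibitem{HE} S.~W.~Hawking and G.~F.~R.~Ellis, \emph{The Large Scale Structure of Space-Time} (Cambridge University Press, 1973).
\bibitem{BGV} A.~Borde, A.~H.~Guth and A.~Vilenkin, Phys.\ Rev.\ Lett.\ \textbf{90}, 151301 (2003).
\bibitem{GW} S.~R.~Green and R.~M.~Wald, Phys.\ Rev.\ D \textbf{83}, 084020 (2011).
\bibitem{BE1} N.~L.~Burwig and D.~A.~Easson, Phys.\ Rev.\ D \textbf{113}, 083530 (2026), arXiv:2510.13971.
\bibitem{BE2} N.~L.~Burwig and D.~A.~Easson, arXiv:2605.18965.
\bibitem{ZZ} A.~Zhang and Y.~Zhou, arXiv:2608.29556.
\bibitem{GHS} S.~Garcia-Saenz, J.~Hua and A.~M.~Sherif, arXiv:2608.06852.
\bibitem{AG} L.~Andersson and G.~J.~Galloway, arXiv:hep-th/0202161.
\bibitem{LRSS} E.~Ling, C.~Rossdeutscher, W.~Simon and R.~Steinbauer, arXiv:2508.00524.
\bibitem{GL} G.~J.~Galloway and E.~Ling, Commun.\ Math.\ Phys.\ \textbf{360}, 611 (2018).
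\bibitem{Tipler} F.~J.~Tipler, Phys.\ Rev.\ D \textbf{17}, 2521 (1978).
\bibitem{Roman} T.~A.~Roman, Phys.\ Rev.\ D \textbf{37}, 546 (1988).
\bibitem{FG} C.~J.~Fewster and G.~J.~Galloway, arXiv:1012.6038.
\bibitem{FK} C.~J.~Fewster and E.-A.~Kontou, arXiv:1907.13604.
\bibitem{CMM} F.~Cavalletti, D.~Manini and A.~Mondino, arXiv:2506.04934.
\bibitem{CM} F.~Cavalletti and A.~Mondino, arXiv:2606.11825.
\bibitem{CDGH} P.~T.~Chru\'sciel, E.~Delay, G.~J.~Galloway and R.~Howard, Ann.\ Henri Poincar\'e \textbf{2}, 109 (2001).
\bibitem{Gal} G.~J.~Galloway, Ann.\ Henri Poincar\'e \textbf{1}, 543 (2000).
\bibitem{Muck} B.~Muckenhoupt, Trans.\ Amer.\ Math.\ Soc.\ \textbf{165}, 207 (1972).
\bibitem{BH} M.~R.~Bridson and A.~Haefliger, \emph{Metric Spaces of Non-Positive Curvature} (Springer, 1999).
\bibitem{MT} J.~Morgan and G.~Tian, \emph{Ricci Flow and the Poincar\'e Conjecture} (American Mathematical Society, 2007).
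\bibitem{Nash} J.~Nash, Ann.\ of Math.\ \textbf{60}, 383 (1954).
\end{thebibliography}

\end{document}
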